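\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,lmodern}
\usepackage[margin=1.2in]{geometry}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{axiom}{Axiom}

\newcommand{\R}{\mathbb{R}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calK}{\mathcal{K}}

\begin{document}

\title{\textbf{Linked Priors and Partial Failures of Contingent Reasoning}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We generalize the representation theorem for twofold multiprior preferences of Echenique, Miyashita, Nakamura, Pomatto and Vinson (2022) by dispensing with its main axiom. The resulting preferences are represented by a unique convex set of \emph{pairs} of priors, and transitivity says exactly that this set is contained in its composition with itself. Twofold preferences are the rectangles, and Bewley preferences are the subsets of the diagonal. We also characterize the preferences obtained when convexity, or C-independence, is dropped as well. The original theorem turns out to hold on any state space with one axiom fewer, and its remaining six axioms are independent.
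\end{abstract}

\section{Introduction}

Comparing two uncertain options requires a view about what stays fixed across them. An agent who reasons contingently evaluates both under the same scenario. An agent who cannot do so may evaluate a new option under one scenario and the status quo under an unrelated one. This paper gives an axiomatic account of the agents between these extremes.

The extremes themselves are well understood. In the model of \citet{bewley}, an act $f$ is preferred to $g$ when it has higher expected utility under each prior in a set. In the \emph{twofold multiprior} model of \citet{emnpv}, henceforth EMNPV, the lowest expected utility of $f$ over a set $C$ must exceed the highest expected utility of $g$ over a set $D$. The main theorem of EMNPV characterizes the latter model, on a finite state space, by seven axioms. Their key axiom, Axiom~\ref{a5} below, forces every comparison to pass through a constant act. An agent who satisfies it makes no use of the way two acts move together.

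We remove this axiom and obtain the representation
\[
f\succ g \iff \int u(f)\,dp>\int u(g)\,dq \quad\text{for all }(p,q)\in K .
\]
The set $K$ records which scenarios for the alternative can be paired with which scenarios for the status quo. Our main result, Theorem~\ref{t1}, derives a unique $K$ from axioms that are strictly weaker than those of EMNPV. It also identifies the sets that can occur: each pair $(p,q)\in K$ must split into two pairs $(p,r)$ and $(r,q)$ of $K$. The twofold model is the case $K=C\times D$.

Four further results determine how far the hypotheses can be relaxed. Theorem~\ref{t2} shows that the conclusion of EMNPV needs neither finiteness of the state space nor their Axiom~\ref{a6}, and that no other axiom can be deleted. Theorem~\ref{t3} drops convexity altogether, and the single set $K$ becomes a family of sets closed under composition. Theorem~\ref{t4} asks whether convex contour sets are enough for a single set $K$: they are with two states, and they are not with three or more. Theorem~\ref{t5} drops C-independence when utility is unbounded above and below.

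\subsection{Related Literature}

The closest work is EMNPV and its follow-up by \citet{cm}. According to the account in EMNPV, on which we rely, the latter paper axiomatizes general twofold representations, including versions with comonotonic independence and weak C-independence. A twofold representation compares a lower value of $f$ with an upper value of $g$, and so satisfies Axiom~\ref{a5}. The special cases of Theorems~\ref{t3} and~\ref{t5} in which that axiom holds are of this kind, and we claim no novelty for them. The contribution here is to do without the axiom.

\citet{bdn} axiomatize \emph{hope-and-prepare} preferences, under which both the worst-case and the best-case evaluation of $f$ must be at least as high as the corresponding evaluation of $g$. They observe that these extend twofold preferences. Theorem~\ref{t2} shows that the two models are the extreme solutions of the EMNPV axioms once Axiom~\ref{a5} is deleted. Obvious dominance is due to \citet{li}, and is studied axiomatically by \citet{zl} and \citet{hb}.

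Our convexity axiom is a strict version of the dominance independence axiom of \citet{faro}. EMNPV note that twofold preferences satisfy it. Faro's model applies the same prior to both acts and relaxes transitivity, whereas we keep transitivity and let the priors differ. Representations by families of sets of priors appear in \citet{lt} and \citet{ny}, who assume independence, and in \citet{cfil}, who assume completeness. Theorem~\ref{t3} adapts their device of writing a cone as a union of convex cones. It assumes neither independence, completeness nor monotonicity.

The proofs use the duality methods of \citet{gs} and \citet{mmr}. The way composition behaves under duality parallels the calculus of convex processes in \citet[Section 39]{rock}. That separate convexity of a homogeneous function implies convexity in the plane, but not in higher dimensions, is known in convex analysis; see \citet{dm}. We prove the versions that we need.

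\section{Model and Representation}

The setting is that of \citet{aa}. There is a nonempty set $\Omega$ of states, not necessarily finite, with an algebra $\Sigma$ of events. Outcomes form a convex subset $X$ of a real vector space. The set $\calF$ of acts consists of the measurable functions $f\colon\Omega\to X$ with finitely many values. Acts are mixed state by state, and outcomes are identified with constant acts.

Let $B$ be the space of simple measurable real functions on $\Omega$, with the sup norm. Let $\Delta$ be the set of finitely additive probabilities on $\Sigma$, which is compact in the weak$^*$ topology. We write $p\cdot\xi$ for $\int\xi\,dp$. A \emph{utility} is a non-constant affine function $u\colon X\to\R$.

The primitive is a binary relation $\succ$ on $\calF$. We write $f\bowtie g$ if neither $f\succ g$ nor $g\succ f$. For outcomes, $x\succsim y$ means $y\not\succ x$, and $x\sim y$ means $x\bowtie y$. The \emph{contour sets} of $g$ are $\{f:f\succ g\}$ and $\{f:g\succ f\}$. The relation is \emph{monotone} if $f\succ g$ whenever $f(\omega)\succ g(\omega)$ for all $\omega$.

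\subsection{Representation}

A \emph{link} is a nonempty closed convex subset of $\Delta\times\Delta$. The \emph{composition} of two links is the closed convex set
\[
K\circ L=\{(p,q): (p,r)\in K\text{ and }(r,q)\in L\text{ for some }r\in\Delta\},
\]
which may be empty. A link $K$ is \emph{interpolative} if $K\subseteq K\circ K$.

\begin{definition}
The relation $\succ$ is a \emph{linked multiprior preference} (a \emph{linked preference}, for short) if there are a utility $u$ and an interpolative link $K$ such that, for all $f,g\in\calF$,
\begin{equation}\label{linked}
f\succ g\iff p\cdot u(f)>q\cdot u(g)\quad\text{for all }(p,q)\in K .
\end{equation}
\end{definition}

A rectangle $C\times D$ is interpolative if and only if $C\cap D\ne\emptyset$. In that case \eqref{linked} reads
\[
f\succ g\iff \min_{p\in C}p\cdot u(f)>\max_{q\in D}q\cdot u(g),
\]
which is the definition of a \emph{twofold preference} $(u,C,D)$. Any link of the form $\{(p,p):p\in C\}$ is interpolative, and gives a \emph{Bewley preference}.

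\subsection{An Illustration in Second-price Auctions}

Let $\omega\in\{0,\dots,\bar b\}$ be the highest rival bid. A bidder with value $v\in\{0,\dots,\bar b\}$ who bids $b\ge0$ receives $v-\omega$ if $\omega\le b$, and zero otherwise. Fix a nonempty closed convex $C\subseteq\Delta$ and $\varepsilon\in[0,1]$, and let
\[
K=\bigl\{\bigl((1-\varepsilon)\mu+\varepsilon p,\ (1-\varepsilon)\mu+\varepsilon q\bigr):\mu\in C,\ p,q\in\Delta\bigr\}.
\]
With weight $1-\varepsilon$ the bidder holds her theory $\mu$ fixed across bids, and with weight $\varepsilon$ she does not. The link is interpolative, since $(p',p')\in K$ whenever $(p',q')\in K$.

The lowest payoff from bidding $v$ is zero, and the highest payoff from any bid is $v$. Hence truth-telling is preferred to $b$ if and only if
\[
(1-\varepsilon)\min_{\mu\in C}\ell(b,\mu)>\varepsilon v,
\]
where $\ell(b,\mu)$ is the expected loss under $\mu$ from bidding $b$ instead of $v$. The case $\varepsilon=0$ is Bewley's criterion, and $\varepsilon=1$ is obvious dominance. In between, the bidder recognizes a mistake exactly when its expected cost exceeds a threshold under all of her theories.

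\section{Representation Theorems}

We begin with the seven axioms of EMNPV, keeping their numbering. Acts $f,g,h,f',g'$ and outcomes $x,y$ are universally quantified.

\begin{axiom}\label{a1}
The relation $\succ$ is a strict partial order. On $X$ it is nonempty and negatively transitive.
\end{axiom}

\begin{axiom}\label{a2}
The weights $\alpha$ for which $\alpha f+(1-\alpha)g\succ h$ form an open subset of $[0,1]$, as do those for which $h\succ\alpha f+(1-\alpha)g$.
\end{axiom}

\begin{axiom}[C-independence]\label{a3}
For $\alpha\in(0,1)$, the rankings $f\succ g$ and $\alpha f+(1-\alpha)x\succ\alpha g+(1-\alpha)x$ are equivalent.
\end{axiom}

\begin{axiom}\label{a4}
Both contour sets of every constant act are convex.
\end{axiom}

\begin{axiom}\label{a5}
$f\bowtie x$ and $g\bowtie x$ together imply $f\bowtie g$.
\end{axiom}

\begin{axiom}\label{a6}
Two acts that are indifferent in every state are ranked in the same way against each constant act.
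\end{axiom}

\begin{axiom}\label{a7}
$x\succ f\succ y$ whenever $x\succ f(\omega)\succ y$ in every state.
\end{axiom}

In place of Axioms~\ref{a4}--\ref{a6}, we ask only that rankings be preserved by mixing.

\begin{axiom}[Dominance independence]\label{a8}
If $f\succ g$ and $f'\succ g'$, then $\alpha f+(1-\alpha)f'\succ\alpha g+(1-\alpha)g'$ for all $\alpha\in(0,1)$.
\end{axiom}

Every twofold preference satisfies Axiom~\ref{a8}, and so does every Bewley preference. The hypotheses of our main result are therefore strictly weaker than Axioms~\ref{a1}--\ref{a7}.

\begin{theorem}\label{t1}
A binary relation satisfies Axioms~\ref{a1}--\ref{a3}, \ref{a7} and~\ref{a8} if and only if it is a linked preference. The link $K$ is unique, and $u$ is unique up to positive affine transformations.
\end{theorem}

All proofs are in the appendix. The argument centers on the \emph{margin}
\[
M(\xi,\zeta)=\sup\{t\in\R:\xi-t\succ\zeta\},
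\]
the amount of sure utility that can be taken from the profile $\xi$ before it ceases to beat $\zeta$. The axioms make $M$ concave and positively homogeneous, so it is a minimum of linear functions $p\cdot\xi-q\cdot\zeta$. The pairs $(p,q)$ that appear form the link.

Transitivity becomes the inequality $M(\xi,\eta)\ge M(\xi,\zeta)+M(\zeta,\eta)$. Given $(p,q)\in K$, this inequality places a concave function of the middle profile $\zeta$ below a convex one. A linear functional between the two is the interpolating prior $r$.

\subsection{The Twofold Theorem with Fewer Axioms}

The next result keeps the convexity axiom of EMNPV as it stands. It describes what remains of their theorem when Axiom~\ref{a5} is deleted with nothing in its place, and it shows that Axiom~\ref{a6} is redundant.

\begin{theorem}\label{t2}
\begin{enumerate}[\rm i)]
\item Let $\succ$ satisfy Axioms~\ref{a1}--\ref{a3}. It satisfies Axioms~\ref{a4} and~\ref{a7} if and only if there are a utility $u$ and closed convex $C,D\subseteq\Delta$ with $C\cap D\neq\emptyset$ such that
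\begin{equation}\label{between}
U(f)>V(g)\ \Longrightarrow\ f\succ g\ \Longrightarrow\ \bigl[\,U(f)>U(g)\text{ and }V(f)>V(g)\,\bigr],
\end{equation}
where $U(f)=\min_{p\in C}p\cdot u(f)$ and $V(f)=\max_{q\in D}q\cdot u(f)$. In this case $C$ and $D$ are unique, and Axiom~\ref{a6} holds.
\item A binary relation satisfies Axioms~\ref{a1}--\ref{a5} and~\ref{a7} if and only if it is a twofold preference.
\item Already with two states, none of the six axioms in part (ii) follows from the other five.
\end{enumerate}
\end{theorem}

The left-hand side of \eqref{between} is a twofold preference, and the right-hand side is a strict hope-and-prepare preference. Thus the role of Axiom~\ref{a5} is to select the least decisive relation compatible with the agent's rankings against constant acts.

\subsection{Dropping Convexity}

Without convexity, we need to assume directly that a ranking survives when the better act is improved or the worse act is made worse. Following the literature on justifiable preferences \citep{lt,ny}, we call this \emph{unambiguous transitivity}.

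\begin{axiom}\label{a9}
If $f\succ g$, and $f'(\omega)\succsim f(\omega)$ and $g(\omega)\succsim g'(\omega)$ in every state, then $f'\succ g'$.
\end{axiom}

Given Axiom~\ref{a1}, this axiom implies Axioms~\ref{a6} and~\ref{a7}. It holds for every linked preference, so it follows from the EMNPV axioms and does not imply monotonicity.

A \emph{semigroup of links} is a nonempty family $\calK$ of links such that $K\circ L\in\calK$ for all $K,L\in\calK$. In particular, all these compositions must be nonempty.

\begin{theorem}\label{t3}
A binary relation $\succ$ satisfies Axioms~\ref{a1}--\ref{a3} and~\ref{a9} if and only if there are a utility $u$ and a semigroup of links $\calK$ such that, for all $f,g\in\calF$,
\begin{equation}\label{semi}
f\succ g\iff\text{for some }K\in\calK,\quad p\cdot u(f)>q\cdot u(g)\ \text{ for all }(p,q)\in K .
\end{equation}
The utility is unique up to positive affine transformations, and there is a largest representing semigroup. Moreover:
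\begin{enumerate}[\rm i)]
\item Axiom~\ref{a5} holds if and only if $\calK$ can be chosen to consist of rectangles.
\item $\succ$ is monotone if and only if $\calK$ can be chosen to have the diagonal of $\Delta\times\Delta$ as a member.
\end{enumerate}
\end{theorem}

Each link in $\calK$ can be read as a form of argument that the agent finds convincing. Closure under composition says that two convincing arguments can be chained. The theorem covers all three twofold representations of EMNPV (multiprior, maxmin and maxmax), as well as Bewley, strict hope-and-prepare and maxmin expected utility preferences.

\section{Connections to Other Decision Models}

\subsection{Twofold, Bewley, and Linked Preferences}

The shape of the link reveals how much contingent reasoning the agent does.

\begin{proposition}\label{p1}
Let $\succ$ be a linked preference with representation $(u,K)$.
\begin{enumerate}[\rm i)]
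\item If $\succ'$ is a linked preference $(u,K')$, then ${\succ}\subseteq{\succ'}$ if and only if $K'\subseteq K$.
\item $\succ$ satisfies Axiom~\ref{a5} if and only if $K$ is a rectangle.
\item Let $\calG\subseteq\Sigma$ be an algebra. Then $\succ$ is monotone on $\calG$-measurable acts if and only if $p$ and $q$ agree on $\calG$ for every $(p,q)\in K$.
\item $\succ$ is an intersection of twofold preferences with utility $u$ if and only if, for every $(p,q)\in K$, there is $r$ such that $(p,r)$, $(r,r)$ and $(r,q)$ belong to $K$.
\end{enumerate}
\end{proposition}

Part (iii) identifies the events across which the agent compares acts state by state. With $\calG=\Sigma$, it says that the monotone linked preferences are the Bewley preferences. A rectangle inside the diagonal is a point, so (ii) and (iii) recover the finding of EMNPV that the only monotone twofold preferences are subjective expected utility preferences.

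Since a Bewley preference is a unanimity rule over expected utility preferences, one might guess that a linked preference is a unanimity rule over twofold preferences. Part (iv) shows that this is false. Let $\Omega=\{1,2,3\}$, and let
\[
f\succ g\iff u(f(i))>u(g(j))\quad\text{for all }i\neq j .
\]
The link $K$ is the convex hull of the pairs of point masses $(\delta_i,\delta_j)$ with $i\ne j$. Each such pair splits through the third state, and $K\circ K$ is convex, so $K$ is interpolative. Every $(p,q)\in K$ satisfies $p(i)+q(i)\le1$ for all $i$. Hence the only prior that splits $(\delta_1,\delta_2)$ is $\delta_3$, and $(\delta_3,\delta_3)\notin K$.

\subsection{Are Convex Contour Sets Enough?}

Axiom~\ref{a8} implies that the contour sets of every act are convex. It is natural to ask whether this weaker property, which is closer to Axiom~\ref{a4}, would suffice in Theorem~\ref{t1}. Under Axiom~\ref{a5} it does, by Theorem~\ref{t2}. The next result settles the general question.

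\begin{theorem}\label{t4}
Consider the relations that satisfy Axioms~\ref{a1}--\ref{a3} and~\ref{a7} and whose contour sets are all convex. Each of them has a representation \eqref{semi}. Moreover:
\begin{enumerate}[\rm i)]
\item Every monotone such relation is a Bewley preference.
\item If $\Omega$ cannot be partitioned into three nonempty events, every such relation is a linked preference.
\item If it can, then for every utility $u$ there is such a relation that is represented by $u$ on $X$ and is not a linked preference.
\end{enumerate}
\end{theorem}

Part (i) characterizes Bewley preferences with C-independence and convex contour sets in place of independence. So convex contour sets suffice both for agents who are monotone and for agents who satisfy Axiom~\ref{a5}. They can fail only for agents in between.

\section{Variational Linked Representation}

When utility is unbounded, C-independence can be removed from Theorem~\ref{t1}, provided Axiom~\ref{a7} is replaced by Axiom~\ref{a9}. The link then gives way to a penalty on pairs of priors. A \emph{cost} is a convex, lower semicontinuous function $c\colon\Delta\times\Delta\to[0,\infty]$ with minimum zero. It is \emph{interpolative} if
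\begin{equation}\label{interp}
c(p,q)\ \ge\ \min_{r\in\Delta}\,\{c(p,r)+c(r,q)\}\quad\text{for all }p,q\in\Delta .
\end{equation}

\begin{theorem}\label{t5}
Suppose that the restriction of $\succ$ to $X$ is represented by a utility $u$ with $u(X)=\R$. Then $\succ$ satisfies Axioms~\ref{a1}, \ref{a2}, \ref{a8} and~\ref{a9} if and only if there is an interpolative cost $c$ such that, for all $f,g\in\calF$,
\begin{equation}\label{var}
f\succ g\iff\min_{p,q\in\Delta}\,\{p\cdot u(f)-q\cdot u(g)+c(p,q)\}>0 .
\end{equation}
Given $u$, the cost is unique. Axiom~\ref{a5} holds if and only if $c(p,q)=a(p)+b(q)$ for some $a,b\colon\Delta\to[0,\infty]$.
\end{theorem}

Any cost that vanishes on the diagonal is interpolative. For example, an agent may pay a multiple of the relative entropy of $p$ with respect to $q$ for letting her scenario depend on the act. If instead $c$ is infinite off the diagonal, \eqref{interp} forces $c(p,p)\in\{0,\infty\}$. This is the observation of \citet{faro} that transitivity reduces his model to Bewley's.

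The assumption $u(X)=\R$ cannot be weakened to a half-line. With two states and $X=(0,\infty)$, let $f\succ g$ when $\sqrt{f(1)f(2)}>(g(1)+g(2))/2$. This relation satisfies the four axioms. But $(2,5)\succ3$ and $(1,4)\not\succ2$, whereas \eqref{var} is unaffected by adding the same constant to both acts.

\appendix
\section{Appendix: Omitted Proofs}

Real numbers are identified with constant elements of $B$. Besides the separation and Fenchel--Moreau theorems, we use three standard facts.

\begin{enumerate}[(F1)]
\item If $\ell$ is linear on $B$ and $\ell(\xi)\ge\min\xi-k$ for all $\xi$ and some fixed $k$, then $\ell\in\Delta$. Indeed, scaling gives $\ell(\xi)\ge\min\xi$, so $\ell$ is positive and $\ell(1)=1$.
\item (Hahn--Banach.) If a real concave function lies below a real convex function on a vector space, some affine function lies between them. A real concave function has, at each point, an affine majorant touching it there. With (F1), it follows that a concave, positively homogeneous $I\colon B\to\R$ with $I(\xi)\ge\min\xi$ is the minimum of $p\cdot\xi$ over $\{p\in\Delta:p\cdot\xi\ge I(\xi)\text{ for all }\xi\}$.
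\item \citep{kneser}. Let $Y$ be compact and convex, and let $Z$ be convex. If $F\colon Y\times Z\to\R$ is affine in each argument and continuous in the first, then $\min_Y\sup_ZF=\sup_Z\min_YF$.
\end{enumerate}

\subsection{Preliminary Lemmas}

\begin{lemma}\label{l1}
Under Axioms~\ref{a1}--\ref{a3}, $\succ$ extends to the simple acts with values in the affine hull of $X$. The extension satisfies each of Axioms~\ref{a1}--\ref{a9} that $\succ$ satisfies. It also inherits monotonicity and convexity of contour sets.
\end{lemma}

\begin{proof}
Call $Tf=\varepsilon f+(1-\varepsilon)x$, with $\varepsilon\in(0,1)$ and $x\in X$, a \emph{contraction}. Any finitely many acts with values in the affine hull are carried into $\calF$ by one contraction. Indeed, their values lie in the affine hull of finitely many points of $X$, and we may take $x$ to be the barycenter of these points and $\varepsilon$ small.

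Declare $f\succ g$ if $Tf\succ Tg$ for a contraction $T$ with $Tf,Tg\in\calF$. To see that the choice of $T$ is immaterial, let $T'$ be another such contraction, with parameters $(\varepsilon',x')$. Put $a=\varepsilon'/(\varepsilon+\varepsilon')$ and $y=(1-\varepsilon')x'+\varepsilon'x$. Then
\[
aTh+(1-a)y=(1-a)T'h+ax\quad\text{for every }h .
\]
By Axiom~\ref{a3}, $Tf\succ Tg$ if and only if $T'f\succ T'g$. The same axiom shows that the new relation agrees with the old one on $\calF$.

Contractions preserve mixtures and constant acts, and they act state by state. Each instance of a listed property involves only finitely many acts, their mixtures and their values. It is therefore verified by applying a single contraction.
\end{proof}

A representation of the extension restricts to one of $\succ$. So, when deriving a representation from Axioms~\ref{a1}--\ref{a3}, we may choose an origin and assume that \emph{$X$ is a vector space}. The mixture space theorem \citep[Chapter 8]{fishburn} then gives a linear $u$ representing $\succ$ on $X$. Fix $e\in X$ with $u(e)=1$.

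\begin{lemma}\label{l2}
Let $X$ be a vector space and let Axioms~\ref{a1}--\ref{a3} and~\ref{a7} hold.
\begin{enumerate}[\rm (a)]
\item For $\lambda>0$ and $x\in X$, $f\succ g$ if and only if $\lambda f+x\succ\lambda g+x$.
\item If $f\succ g$, then $f-\delta e\succ g$ and $f\succ g+\delta e$ for some $\delta>0$.
\item If $\min u(f)>\max u(g)$, then $f\succ g$.
\item If all contour sets are convex, then Axiom~\ref{a9} holds.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\lambda<1$, (a) is Axiom~\ref{a3}. For general $\lambda$, choose $\alpha\in(0,1)$ with $\alpha\lambda<1$. Both rankings are then equivalent to $\alpha\lambda f+\alpha x\succ\alpha\lambda g+\alpha x$.

For (b), apply Axiom~\ref{a2} to the mixtures of $f$ with $f-e$ and of $g$ with $g+e$. For (c), take $t$ strictly between the two numbers. As $u$ is unbounded, Axiom~\ref{a7} gives $f\succ te\succ g$.

For (d), let $f\succ g$ and $u(f')\ge u(f)$. Take $\delta$ from (b) and put $h=f'-f+\delta e$, so that $u(h)\ge\delta$. By (c), $f-\delta e+nh\succ g$ for large $n$. The act
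\[
f'=\bigl(1-\tfrac1n\bigr)(f-\delta e)+\tfrac1n(f-\delta e+nh)
\]
is thus a mixture of two acts preferred to $g$, and so $f'\succ g$. The symmetric argument, applied to the lower contour set of $f'$, gives $f'\succ g'$ whenever $u(g')\le u(g)$.
\end{proof}

A function $M\colon B\times B\to\R$ is a \emph{margin} if, for all $\xi,\zeta,\eta\in B$ and $s,t\in\R$:
\begin{enumerate}[(M1)]
\item $M(0,0)=0$ and $M(\xi+s,\zeta+t)=M(\xi,\zeta)+s-t$;
\item $M$ is nondecreasing in its first argument and nonincreasing in its second;
\item $M(\xi,\eta)\ge M(\xi,\zeta)+M(\zeta,\eta)$.
\end{enumerate}
Properties (M1) and (M2) imply that $M$ is Lipschitz and that
\begin{equation}\label{bounds}
\min\xi-\max\zeta\le M(\xi,\zeta)\le\max\xi-\min\zeta .
\end{equation}
Property (M3) with $\xi=\zeta=\eta$ gives $M(\xi,\xi)\le0$.

We say that $(u,M)$ \emph{represents} $\succ$ if $f\succ g$ is equivalent to $M(u(f),u(g))>0$. ``Homogeneous'' will always mean positively homogeneous of degree one, jointly in all arguments. For a link $K$, put
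\[
M_K(\xi,\zeta)=\min_{(p,q)\in K}\{p\cdot\xi-q\cdot\zeta\}.
\]
This function is concave and homogeneous, and it satisfies (M1) and (M2).

\begin{lemma}\label{l3}
Let $X$ be any convex set and $u$ a utility.
\begin{enumerate}[\rm (a)]
\item If $M$ is a margin and $(u,M)$ represents $\succ$, then $u$ represents $\succ$ on $X$, and Axioms~\ref{a1}, \ref{a2}, \ref{a7} and~\ref{a9} hold. Axiom~\ref{a3} holds if $M$ is homogeneous, and Axiom~\ref{a8} holds if $M$ is concave.
\item Let $M$ and $M'$ be homogeneous and satisfy {\rm (M1)}. The relation represented by $(u,M)$ is contained in the one represented by $(u,M')$ if and only if $M\le M'$.
\item For links $K$ and $L$, $M_K\le M_L$ if and only if $L\subseteq K$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By (M1), $M(s,t)=s-t$. Transitivity follows from (M3), and irreflexivity from $M(\xi,\xi)\le0$. Axiom~\ref{a2} follows from continuity, Axiom~\ref{a7} from \eqref{bounds}, and Axiom~\ref{a9} from (M2). The last two claims are immediate, using (M1) for the first.

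(b) The ``if'' part is clear. Suppose $M(\xi,\zeta)>t\ge M'(\xi,\zeta)$. For $s$ interior to $u(X)$ and small $\varepsilon>0$, the functions $\varepsilon(\xi-t)+s$ and $\varepsilon\zeta+s$ are the utility profiles of two acts. These acts are ranked by $M$ and not by $M'$.

(c) The ``if'' part is clear. A point of $L\setminus K$ is strictly separated from $K$ by a weak$^*$ continuous linear functional, and every such functional has the form $(p,q)\mapsto p\cdot\xi-q\cdot\zeta$.
\end{proof}

\begin{lemma}\label{l4}
Let $u$ represent $\succ$ on $X$, with $u(X)=\R$, and let Axioms~\ref{a1}, \ref{a2} and~\ref{a9} hold. Suppose that either Axiom~\ref{a8} holds, or $X$ is a vector space and Axiom~\ref{a3} holds. Then there is a unique margin $M$ such that $(u,M)$ represents $\succ$. It is concave in the first case and homogeneous in the second. If all contour sets are convex, it is concave in each argument separately.
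\end{lemma}

\begin{proof}
By Axiom~\ref{a9}, the ranking of two acts depends only on their utility profiles, so $\succ$ induces a relation on $B$. If $\xi\succ\zeta$, two applications of Axiom~\ref{a2} give $\xi-\delta\succ\zeta+\delta'$ for some $\delta,\delta'>0$. Together with Axiom~\ref{a9}, this shows that the relation is open in $B\times B$.

We claim that $\xi\succ\zeta$ implies $\xi+t\succ\zeta+t$ for every $t\in\R$. In the second case this is Lemma~\ref{l2}(a). In the first case, openness gives
\[
\frac{\xi-\alpha}{1-\alpha}\succ\frac{\zeta}{1-\alpha}
\]
for small $\alpha>0$. Mixing this ranking with $t/\alpha+1\succ t/\alpha$, with weight $\alpha$ on the latter, proves the claim.

Define $M(\xi,\zeta)=\sup\{t:\xi-t\succ\zeta\}$. By Axiom~\ref{a9} and the ranking of constants, $M$ satisfies \eqref{bounds} and (M2). By openness,
\begin{equation}\label{marginchar}
\xi-t\succ\zeta\iff t<M(\xi,\zeta).
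\end{equation}
Thus $(u,M)$ represents $\succ$. Any representing margin satisfies \eqref{marginchar}, which gives uniqueness. The claim gives (M1). If $\xi-s\succ\zeta$ and $\zeta-t\succ\eta$, then $\xi-s-t\succ\zeta-t\succ\eta$, which gives (M3).

By \eqref{marginchar}, Axiom~\ref{a8} makes $M$ concave, and Lemma~\ref{l2}(a) makes it homogeneous. Convex upper contour sets make $M$ concave in $\xi$. Since $\xi-t\succ\zeta$ is equivalent to $\xi\succ\zeta+t$, convex lower contour sets make it concave in $\zeta$.
\end{proof}

The next lemma is the dual form of transitivity.

\begin{lemma}\label{l5}
Let $M$ be concave and satisfy {\rm (M1)} and {\rm (M2)}. There is a unique cost $c$ such that
\begin{equation}\label{dual}
M(\xi,\zeta)=\min_{p,q\in\Delta}\{p\cdot\xi-q\cdot\zeta+c(p,q)\},
\end{equation}
namely $c(p,q)=\sup_{\xi,\zeta}\{M(\xi,\zeta)-p\cdot\xi+q\cdot\zeta\}$. Moreover, $M$ satisfies {\rm (M3)} if and only if $c$ is interpolative.
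\end{lemma}

\begin{proof}
The function $c$ so defined is convex and lower semicontinuous, and the inequality $\le$ holds in \eqref{dual}. By (F2), at any given point $M$ has a touching affine majorant $\ell(\xi)-m(\zeta)+k$. By \eqref{bounds} and (F1), $\ell,m\in\Delta$. Then $c(\ell,m)\le k$, so \eqref{dual} holds and the minimum is attained. Evaluating at $(0,0)$ gives $\min c=0$. Uniqueness is the Fenchel--Moreau theorem.

Suppose $c$ is interpolative. Let $(p,q)$ attain the minimum for $(\xi,\eta)$, and let $r$ attain the minimum in \eqref{interp}. Then
\[
M(\xi,\eta)\ge[p\cdot\xi-r\cdot\zeta+c(p,r)]+[r\cdot\zeta-q\cdot\eta+c(r,q)]\ge M(\xi,\zeta)+M(\zeta,\eta).
\]

Conversely, assume (M3) and fix $(p,q)$ with $k=c(p,q)<\infty$. Define
\[
G(\zeta)=\sup_\eta\{M(\zeta,\eta)+q\cdot\eta\}-k,\qquad H(\zeta)=\inf_\xi\{p\cdot\xi-M(\xi,\zeta)\}.
\]
For all $\xi,\zeta,\eta$,
\[
M(\xi,\zeta)+M(\zeta,\eta)\le M(\xi,\eta)\le p\cdot\xi-q\cdot\eta+k .
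\]
Hence $G\le H$, and so both are finite. Since $M$ is jointly concave, $G$ is concave and $H$ is convex. By (F2), there are a linear functional $r$ and a number $j$ with $G\le r-j\le H$. Taking $\eta=0$ gives $G(\zeta)\ge\min\zeta-k$, so $r\in\Delta$ by (F1). Finally, $r-j\le H$ says that $c(p,r)\le j$, and $G\le r-j$ says that $c(r,q)\le k-j$. Adding these gives \eqref{interp}.
\end{proof}

\begin{lemma}\label{l6}
Let $\succ$ be transitive and $u(X)=\R$. Suppose that $U,V\colon\calF\to\R$ satisfy $U\le V$ and
\begin{equation}\label{UV}
f\succ x\iff U(f)>u(x),\qquad x\succ f\iff u(x)>V(f).
\end{equation}
Then $U(f)>V(g)$ implies $f\succ g$. The converse implication holds for all $f,g$ if and only if Axiom~\ref{a5} holds.
\end{lemma}

\begin{proof}
If $U(f)>V(g)$, then $f\succ x\succ g$ for some $x$. Note also that $f\bowtie x$ means $U(f)\le u(x)\le V(f)$.

Assume Axiom~\ref{a5}, and suppose that $f\succ g$ while $U(f)\le V(g)$. Transitivity and \eqref{UV} give $U(g)\le U(f)$. So an outcome $x$ with $u(x)=U(f)$ is incomparable with both acts, contradicting the axiom. Conversely, if $f\bowtie x$ and $g\bowtie x$, then $U(f)\le V(g)$ and $U(g)\le V(f)$. If the converse implication holds, this gives $f\bowtie g$.
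\end{proof}

When $u(X)=\R$ and $\succ$ is represented by a margin $M$, Lemma~\ref{l6} applies with $U(f)=M(u(f),0)$ and $V(f)=-M(0,u(f))$. The inequality $U\le V$ follows from (M3) and $M(0,0)=0$.

\subsection{Proof of Theorem~\ref{t1}}

\paragraph{Sufficiency.}
By Lemma~\ref{l1}, assume that $X$ is a vector space. Axiom~\ref{a8} makes all contour sets convex, so Axiom~\ref{a9} holds by Lemma~\ref{l2}(d). By Lemma~\ref{l4}, $\succ$ is represented by a concave, homogeneous margin $M$. The cost in Lemma~\ref{l5} is the supremum of a homogeneous function, so it takes only the values $0$ and $\infty$. Its zero set $K$ is a link, and $M=M_K$. For such a cost, \eqref{interp} says that $K\subseteq K\circ K$.

\paragraph{Necessity.}
If $K$ is interpolative, then $M_K$ satisfies (M3) by Lemma~\ref{l5}. It is thus a concave, homogeneous margin, and Lemma~\ref{l3}(a) gives the axioms.

\paragraph{Uniqueness.}
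In any representation, $u$ is an affine representation of $\succ$ on $X$, and so is unique up to positive affine transformations. Such transformations leave \eqref{linked} unchanged. Given $u$, parts (b) and (c) of Lemma~\ref{l3} determine $K$. \hfill\textit{Q.E.D.}

\subsection{Other Proofs}

\subsubsection{Proof of Theorem~\ref{t2}}

\emph{Part (i).} Assume Axioms~\ref{a1}--\ref{a4} and~\ref{a7}, and let $X$ be a vector space. Define
\[
U(f)=\sup\{t:f\succ te\},\qquad V(f)=\inf\{t:te\succ f\}.
\]
Lemma~\ref{l2}(c) and transitivity give $\min u(f)\le U(f)\le V(f)\le\max u(f)$. Lemma~\ref{l2}(b) and transitivity give \eqref{UV}. Lemma~\ref{l2}(a) then gives $U(\lambda f+x)=\lambda U(f)+u(x)$ for $\lambda>0$, and likewise for $V$.

If $s<U(f)$ and $t<U(g)$, then $f-se\succ0$ and $g-te\succ0$. By Axiom~\ref{a4} their midpoint is preferred to $0$, so $U(f+g)>s+t$. Hence $U$ is superadditive. If $u(f)\ge u(g)$, it follows that
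\[
U(f)\ge U(g)+U(f-g)\ge U(g)+\min u(f-g)\ge U(g).
\]
In particular $U(f)$ depends only on $u(f)$. So $U(f)=I(u(f))$, where $I$ is concave and homogeneous on $B$ and $I(\xi)\ge\min\xi$. By (F2), $I(\xi)=\min_{p\in C}p\cdot\xi$, where $C$ is the set of priors that majorize $I$.

Symmetrically, $V(f)=J(u(f))$ with $J(\xi)=\max_{q\in D}q\cdot\xi$, where $D$ is the set of priors that minorize $J$. By (F2), some affine function lies between $I$ and $J$. It vanishes at $0$, so by (F1) it is a prior, and it belongs to $C\cap D$.

The first implication in \eqref{between} is Lemma~\ref{l6}. If $f\succ g$, then $f-\delta e\succ g$ for some $\delta>0$. Transitivity then gives $U(f)-\delta\ge U(g)$ and $V(f)-\delta\ge V(g)$, which is the second implication.

Conversely, for any convex $X$, \eqref{between} implies \eqref{UV}, and hence Axioms~\ref{a4}, \ref{a6} and~\ref{a7}. It also implies that $U(f)>V(g)$ if and only if $f\succ x\succ g$ for some $x$. So $\succ$ determines the twofold preference $(u,C,D)$, and Theorem~\ref{t1} shows that $C\times D$ is unique.

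\emph{Part (ii).} Sufficiency follows from the construction above and Lemma~\ref{l6}. A twofold preference is linked, so it satisfies Axioms~\ref{a1}--\ref{a4} and~\ref{a7}. If $f\bowtie x$ and $g\bowtie x$, then $U(f)\le u(x)\le V(g)$ and $U(g)\le u(x)\le V(f)$, which gives Axiom~\ref{a5}.

\emph{Part (iii).} Let $\Omega=\{1,2\}$ and $X=\R$, and write $f=(f_1,f_2)$. Each relation below violates the indicated axiom and satisfies the other five.
\[
\begin{array}{c|l|l}
\text{Axiom}&f\succ g\text{ if and only if}&\text{Violation}\\ \hline
\ref{a1}&f_1>g_2&(1,0)\succ(1,0)\\
\ref{a2}&\min f\ge\max g\text{ and }\max f>\min g&(1,t)\succ0\iff t\ge0\\
\ref{a3}&-\log\frac{\exp(-f_1)+\exp(-f_2)}2>\log\frac{\exp g_1+\exp g_2}2&(0,4t)\succ t\text{ for small }t>0\text{, not for }t=1\\
\ref{a4}&\min f>\min g&0\succ(-1,2),\ 0\succ(2,-1),\ 0\not\succ\frac12\\
\ref{a5}&f_1>g_1\text{ and }f_2>g_2&(2,-1)\succ(1,-2)\text{, both}\bowtie0\\
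\ref{a7}&2f_1-f_2>2g_1-g_2&(0,1)\not\succ-\frac12
\end{array}
\]
The only verification that is not immediate is Axiom~\ref{a5} in the second row. There, $f\bowtie x$ means that $f=x$ or $\min f<x<\max f$. If $f$ and $g$ are both incomparable with $x$ and $\min f\ge\max g$, then $f=g=x$, so $f\not\succ g$. \hfill\textit{Q.E.D.}

\subsubsection{Proof of Theorem~\ref{t3}}

Given a semigroup $\calK$, let $M=\sup_{K\in\calK}M_K$. This function is finite by \eqref{bounds}, is homogeneous, and satisfies (M1) and (M2). Since
\[
M_{K\circ L}(\xi,\eta)\ge M_K(\xi,\zeta)+M_L(\zeta,\eta),
\]
it also satisfies (M3). As \eqref{semi} says that $(u,M)$ represents $\succ$, Lemma~\ref{l3}(a) gives the axioms.

Conversely, assume the axioms and let $X$ be a vector space. Lemma~\ref{l4} gives a homogeneous margin $M$. Let $\calK^*$ be the family of all links $K$ with $M_K\le M$.

We first show that $M=\max_{K\in\calK^*}M_K$. Fix $(\xi_0,\zeta_0)$, put $m=M(\xi_0,\zeta_0)$, and let
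\[
K=\{(p,q)\in\Delta\times\Delta:p\cdot\xi_0-q\cdot\zeta_0\ge m\}.
\]
This set is nonempty by \eqref{bounds}, so it is a link, and $M_K(\xi_0,\zeta_0)\ge m$. For any $(\xi,\zeta)$, (F3) gives
\begin{align*}
M_K(\xi,\zeta)&=\min_{p,q\in\Delta}\ \sup_{\lambda\ge0}\ \{p\cdot\xi-q\cdot\zeta-\lambda(p\cdot\xi_0-q\cdot\zeta_0-m)\}\\
&=\sup_{\lambda\ge0}\ \{\lambda m+a_\lambda-b_\lambda\},
\end{align*}
where $a_\lambda=\min(\xi-\lambda\xi_0)$ and $b_\lambda=\max(\zeta-\lambda\zeta_0)$. The last expression in braces equals $M(\lambda\xi_0+a_\lambda,\lambda\zeta_0+b_\lambda)$, which is at most $M(\xi,\zeta)$ by (M2). Hence $K\in\calK^*$, as required.

Next let $K,L\in\calK^*$. By (M3) and (F3),
\begin{align*}
M(\xi,\eta)&\ge\sup_{\zeta\in B}\,\{M_K(\xi,\zeta)+M_L(\zeta,\eta)\}\\
&=\min_{(p,r)\in K,\ (r',q)\in L}\ \sup_{\zeta\in B}\,\{p\cdot\xi-q\cdot\eta+(r'-r)\cdot\zeta\}.
\end{align*}
The inner supremum is infinite unless $r=r'$. So $K\circ L$ is nonempty, and the right-hand side equals $M_{K\circ L}(\xi,\eta)$. Thus $K\circ L\in\calK^*$, and $\calK^*$ is a representing semigroup.

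The utility is unique as in Theorem~\ref{t1}. By Lemma~\ref{l3}(b), every representing semigroup is contained in $\calK^*$.

\emph{Part (i).} Suppose $\calK$ consists of rectangles, and let $C\times D\in\calK$ witness $f\succ g$. For every $x$, either $\min_{p\in C}p\cdot u(f)>u(x)$ or $u(x)>\max_{q\in D}q\cdot u(g)$. So $f\succ x$ or $x\succ g$, and Axiom~\ref{a5} holds.

Conversely, assume Axiom~\ref{a5}, with $X$ a vector space. By Lemma~\ref{l6}, $f\succ g$ if and only if $f\succ x\succ g$ for some $x$. Let $C_K$ and $D_K$ be the first and second projections of $K$. Then the rectangles $C_K\times D_L$, for $K,L\in\calK^*$, represent $\succ$. Since $L\circ K'\neq\emptyset$, the sets $D_L$ and $C_{K'}$ intersect. Hence $(C_K\times D_L)\circ(C_{K'}\times D_{L'})=C_K\times D_{L'}$, and the rectangles form a semigroup.

\emph{Part (ii).} If the diagonal is a member of $\calK$, then $\succ$ is clearly monotone. Conversely, monotonicity gives $M(\zeta,\zeta)\ge0$ for all $\zeta$. By (M1) and (M2), $M(\xi,\zeta)\ge\min(\xi-\zeta)$, which says that the diagonal belongs to $\calK^*$. \hfill\textit{Q.E.D.}

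\subsubsection{Proof of Proposition~\ref{p1}}

Part (i) follows from parts (b) and (c) of Lemma~\ref{l3}. Part (ii) follows from Theorem~\ref{t2}(ii) and the uniqueness of $K$.

For (iii), suppose that $\succ$ is monotone on $\calG$-measurable acts. Rescaling as in Lemma~\ref{l3}(b), we get $M_K(\xi+\delta,\xi)>0$ for all $\calG$-measurable $\xi\in B$ and all $\delta>0$. So $p\cdot\xi\ge q\cdot\xi$ for all $(p,q)\in K$, and replacing $\xi$ by $-\xi$ gives equality. The converse is immediate from \eqref{linked}.

For (iv), let $K_0$ be the set of pairs $(p,q)\in K$ that admit an $r$ as in the statement. It is the projection of a compact convex set, and so is compact and convex. If $(p,q)\in K_0$, convexity of $K$ implies that the rectangle $[p,r]\times[r,q]$ lies in $K$. So if $K_0=K$, then $K$ is a union of rectangles with intersecting sides, and $\succ$ is the intersection of the corresponding twofold preferences.

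Conversely, let $\succ$ be the intersection of the twofold preferences $(u,C_i,D_i)$. By (i), $C_i\times D_i\subseteq K$. Taking $r\in C_i\cap D_i$ shows that $C_i\times D_i\subseteq K_0$. Hence the relation represented by $(u,M_{K_0})$ is contained in each of these preferences, and so in $\succ$. Lemma~\ref{l3} gives $K\subseteq K_0$. \hfill\textit{Q.E.D.}

\subsubsection{Proof of Theorem~\ref{t4}}

By Lemmas~\ref{l1} and~\ref{l2}(d), such a relation satisfies Axiom~\ref{a9}, so Theorem~\ref{t3} applies. By Lemma~\ref{l4}, it is represented by a homogeneous margin $M$ that is concave in each argument.

\emph{Part (i).} Monotonicity and (M3) give $M(\eta,\eta)=0$ for all $\eta$. Fix $\xi,\zeta$ and $n\ge2$, and put $\eta=\zeta+n(\xi-\zeta)$, so that $\xi=\frac1n\eta+(1-\frac1n)\zeta$. Concavity in the first argument and in the second give, respectively,
\[
M(\xi,\zeta)\ge\tfrac1nM(\eta,\zeta),\qquad M(\eta,\xi)\ge\bigl(1-\tfrac1n\bigr)M(\eta,\zeta).
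\]
By (M3), the left-hand sides sum to at most $M(\eta,\zeta)$. So both inequalities are equalities, and homogeneity gives
\[
M(\xi,\zeta)=M\bigl(\xi-\zeta+\tfrac1n\zeta,\ \tfrac1n\zeta\bigr).
\]
Letting $n\to\infty$ yields $M(\xi,\zeta)=M(\xi-\zeta,0)$. Applying (F2) to $M(\cdot,0)$, we obtain $M(\xi,\zeta)=\min_{p\in C}p\cdot(\xi-\zeta)$ for a nonempty closed convex $C\subseteq\Delta$.

\emph{Part (ii).} It suffices to show that $M$ is concave, since Lemma~\ref{l3}(a) and Theorem~\ref{t1} then apply. This is trivial if $B=\R$, so let $B=\R^2$. By (M1),
\[
M(\xi,\zeta)=\xi_2-\zeta_2+m(\xi_1-\xi_2,\zeta_1-\zeta_2),
\]
where $m\colon\R^2\to\R$ is continuous, homogeneous and separately concave. On the half-plane $s>0$, the function $m(s,t)=s\,m(1,t/s)$ is the perspective of a concave function, and hence concave. The same holds on the half-planes $s<0$, $t>0$ and $t<0$. These cover the plane except for the origin, so $m$ is concave along every line that misses the origin. By continuity it is concave.

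\emph{Part (iii).} Let $E=\{z\in\R^3:z_1+z_2+z_3=0\}$, with Euclidean norm $|\cdot|$. We first construct a continuous, homogeneous $N\colon E\times E\to\R$ that is convex in each argument, is not convex, and satisfies
\begin{equation}\label{Nbounds}
\max\{|y|,|z|\}\le N(y,z)\le|y|+|z| .
\end{equation}

Start from the convex function $N_0(y,z)=\frac12(|y+z|+|y-z|)$, which satisfies \eqref{Nbounds}. Let $O$ be the open cone of linearly independent pairs $(y,z)$. On $O$, the function $N_0$ is smooth and both inequalities in \eqref{Nbounds} are strict. The Hessian of $|\cdot|$ at $w\ne0$ is positive semidefinite with kernel $\R w$. Since $y+z$ and $y-z$ are independent on $O$, the Hessians of $N_0$ in $y$ and in $z$ are positive definite there.

Fix $(y_0,z_0)\in O$. Let $\beta\ge0$ be homogeneous, smooth away from the origin and positive at $(y_0,z_0)$, with support meeting the unit sphere in a compact set $S\subseteq O$. Put $N=N_0+\varepsilon\beta$. For small $\varepsilon>0$, the strict inequalities and the positive definiteness persist on $S$, and by homogeneity at all positive multiples of points of $S$. Near any other nonzero point, $N=N_0$. Thus $N$ satisfies \eqref{Nbounds}. For $z\ne0$, the function $N(\cdot,z)$ is locally convex and hence convex, while $N(\cdot,0)=|\cdot|$. The same holds in the second argument.

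To see that $N$ is not convex, put $v=(y_0+z_0)/2$ and $w=(y_0-z_0)/2$. Then $(y_0,z_0)=(v,v)+(w,-w)$, and neither summand lies in $O$. So
\[
N(y_0,z_0)>N_0(y_0,z_0)=|v|+|w|=N(v,v)+N(w,-w),
\]
which is impossible for a convex homogeneous function.

Now pick states $\omega_1,\omega_2,\omega_3$ in three disjoint events. For $\xi\in B$, let $\bar\xi$ be the average of the values $\xi(\omega_i)$, and let $P\xi=(\xi(\omega_i)-\bar\xi)_{i=1}^3$. The map $P\colon B\to E$ is linear and onto. Define
\[
M(\xi,\zeta)=\bar\xi-\bar\zeta-\tfrac14N(P\xi,P\zeta),
\]
and let $\succ$ be represented by $(u,M)$. The function $M$ is continuous, homogeneous and separately concave, and it satisfies (M1). It satisfies (M3) because \eqref{Nbounds} gives
\[
N(y,w)\le|y|+|w|\le N(y,z)+N(z,w).
\]
Hence $\succ$ satisfies Axioms~\ref{a1}--\ref{a3} and has convex contour sets.

For $z\in E$, we have $|z|\le\sum_i|z_i|\le4\min\{\max_iz_i,\,-\min_iz_i\}$. So $M(\xi,0)\ge\min\xi$ and $M(0,\zeta)\ge-\max\zeta$, which gives Axiom~\ref{a7}. If $\succ$ were linked, Lemma~\ref{l3}(b) would give $M=M_K$ for some link $K$. But $M$ is not concave. \hfill\textit{Q.E.D.}

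\subsubsection{Proof of Theorem~\ref{t5}}

Under the axioms, Lemma~\ref{l4} gives a unique representing margin $M$, which is concave. Lemma~\ref{l5} then gives an interpolative cost. Conversely, for an interpolative cost $c$, the right-hand side of \eqref{dual} is concave and satisfies (M1) and (M2), and it satisfies (M3) by Lemma~\ref{l5}. Lemma~\ref{l3}(a) gives the axioms. Since the margin is unique, so is the cost.

By Lemma~\ref{l6}, Axiom~\ref{a5} holds if and only if $M(\xi,\zeta)$ and $M(\xi,0)+M(0,\zeta)$ are positive at the same points. By (M1), this is equivalent to
\[
M(\xi,\zeta)=M(\xi,0)+M(0,\zeta)\quad\text{for all }\xi,\zeta .
\]
If this identity holds, the formula for $c$ in Lemma~\ref{l5} splits as $a(p)+b(q)$ with $a,b\ge0$. If $c$ splits in this way, then $\min a=\min b=0$, and \eqref{dual} gives the identity. \hfill\textit{Q.E.D.}

\end{document}
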